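# LINEAR GROWTH OF HOMOLOGY FOR 3-ORBIFOLDS: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

## Abstract

Lackenby proved that an orientable finite-volume hyperbolic 3-orbifold whose fundamental group has an element of prime order $p$ admits a tower of finite covers with linear growth of mod $p$ homology. We give a short, elementary proof of the full theorem. By adjoining a $p^{\rm th}$ root of a rotation before passing to congruence quotients, we obtain a singular cover whose underlying manifold has large mod $p$ homology. The tower then comes from ordinary covering spaces of that manifold. Strong approximation, $p$-adic analytic groups and largeness theorems are not needed, and one argument handles both closed and cusped orbifolds.

## 1. Introduction

How quickly can homology grow in the finite covers of a hyperbolic 3-orbifold? For a prime $p$ and a group or space $X$, write $d_p(X)=\dim H_1(X;\mathbb F_p)$. If $G_i$ has finite index in a finitely generated group $G$, then $d_p(G_i)$ is at most a constant times $[G:G_i]$. A sequence $\{G_i\}$ has *linear growth of mod $p$ homology* when it attains this rate, that is, when $\inf_i d_p(G_i)/[G:G_i]>0$.

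Lackenby showed that such a sequence exists in every lattice of ${\rm PSL}(2,\mathbb C)$ with torsion. We prove his theorem in the following form.

**Theorem 1.1.** *Let $O$ be a compact orientable 3-orbifold whose interior is hyperbolic of finite volume and whose singular locus is non-empty. Let $p$ be any prime dividing the order of a torsion element of $\pi_1(O)$. Then there are towers of finite covers $\dots\to O_2\to O_1\to O$ and $\dots\to M_2\to M_1\to O$ such that*

*(i) every $O_i$ has non-empty singular locus, and every $M_i$ is a manifold;*

*(ii) the covers $O_{i+1}\to O_i$ and $M_{i+1}\to M_i$ are regular of degree $p$;*

*(iii) the covers $O_i\to O_1$ and $M_i\to M_1$ are regular for every $i$;*

*(iv) both $\{\pi_1(O_i)\}$ and $\{\pi_1(M_i)\}$ have linear growth of mod $p$ homology.*

This includes all of Theorem 1.1 of [7], which asserts the singular tower only for closed $O$, and (iii) only for infinitely many $i$.

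For closed $O$, the proof in [7] has two stages. The first finds a singular cover with $d_p\ge 11$. It relies on the Nori–Weisfeiler strong approximation theorem, the Lubotzky–Mann characterisation of $p$-adic analytic groups, and Lubotzky's theorem [11] on pro-$p$ completions of 3-manifold groups. The second stage kills one singular curve and applies the Golod–Shafarevich inequality, after bounding the number of relations contributed by the other singular curves. The lifts of the chosen curve then produce homology by Poincaré duality. Cusped orbifolds are treated separately, by the largeness theorem of Cooper, Long and Reid [3].

Two other routes have appeared since. Lackenby, Long and Reid [9] gave an elementary proof of linear growth of mod 2 homology for closed orbifolds whose group contains $\mathbb Z/2\times\mathbb Z/2$. It depends on the singular locus having vertices. The general case of linear growth now also follows from Agol's theorem [1] that closed hyperbolic 3-manifold groups are large. That is a far deeper result, resting on the work of Kahn–Markovic and Wise.

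The new idea here is to take a rotation $\mu\in\pi_1(O)$ of order $p$, and to use a $p^{\rm th}$ root of $\mu$, which need not lie in $\pi_1(O)$. In suitable congruence quotients, the root generates cyclic groups of order $p^2$. From these we obtain a finite index subgroup containing $\mu$ that maps onto $(\mathbb Z/p^2)^6$, although its non-trivial torsion elements all have order $p$. The torsion dies in $(\mathbb Z/p)^6$, so this homology belongs to the *underlying manifold* of the cover. This replaces the whole first stage of [7]. It also shortens the second, since the other singular curves no longer contribute relations. Cusps are dealt with by capping off boundary spheres.

The remaining ingredients are not new. The plan of making a singular curve lift and then applying duality is Lackenby's [7]. Covers of the underlying manifold are exploited in [8] and [9], and duality is applied to singular graphs in [9]. The congruence quotients are those of Long and Reid [10], and their products are used in Section 4 of [9] to create singular vertices. We still need one case of the Golod–Shafarevich theorem [4], which we prove by the standard filtration argument found in Roquette [13].

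Beyond basic algebra and topology, the only result that we quote is Dickson's classical description of the subgroups of ${\rm PSL}(2,\mathbb F_q)$. Background on orbifolds and Kleinian groups may be found in [2] and [12]. Recall that a lattice in ${\rm PSL}(2,\mathbb C)$ is finitely generated and contains a non-abelian free group. It has finitely many conjugacy classes of torsion elements, as each is represented by a power of a meridian of the singular locus.

## 2. Covering spaces with homology in the underlying manifold

This section constructs the cover at the foot of the tower.

**Theorem 2.1.** *Let $G$ be a lattice in ${\rm PSL}(2,\mathbb C)$, and let $\mu\in G$ have prime order $p$. Then $G$ has a finite index subgroup $H$ such that*

*(i) $H$ contains $\mu$;*

*(ii) $H$ has a torsion-free normal subgroup $K$ of index $p$;*

*(iii) there is a surjective homomorphism $H\to(\mathbb Z/p)^6$ that kills every element of finite order.*

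We use the following facts about finite groups (see II.6.13 and II.8.27 of [6]). The second is read off from Dickson's list: a proper subgroup is conjugate into the upper triangular group, or is cyclic, dihedral, $A_4$, $S_4$ or $A_5$.

**Theorem 2.2.** *For a prime $q\ge5$, the group ${\rm PSL}(2,\mathbb F_q)$ is simple. Each of its proper subgroups is metabelian or has order at most $60$.*

The next proposition is the argument of Long and Reid [10], applied to a larger group that need not be discrete.

**Proposition 2.3.** *Let $G\le G^+\le{\rm PSL}(2,\mathbb C)$, where $G$ is a lattice and $G^+$ is finitely generated. For infinitely many primes $q$, there is a homomorphism $\phi\colon G^+\to{\rm PSL}(2,\mathbb F_q)$ whose restriction to $G$ is surjective and has torsion-free kernel.*

*Proof.* As $G$ contains a non-abelian free group, its second derived subgroup has an element $w$ of infinite order. Let $S$ be the finite set consisting of $w,w^2,\dots,w^{60}$ and a representative of each conjugacy class of non-trivial torsion elements of $G$. For each $s=\pm\begin{pmatrix}a&b\\c&d\end{pmatrix}$ in $S$, let $x_s$ be a non-zero member of $\{b,c,a-d\}$. Let $R\subset\mathbb C$ be the ring generated by the numbers $1/x_s$ and the matrix entries of a finite generating set of $G^+$.

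Any ring homomorphism $R\to\mathbb F_q$ induces a homomorphism $\phi\colon G^+\to{\rm PSL}(2,\mathbb F_q)$. This kills no element of $S$, because each $x_s$ is a unit of $R$. So $G\cap\ker\phi$ is torsion-free. Moreover, $\phi(G)$ is not metabelian and has order greater than $60$. If $q\ge5$, Theorem 2.2 gives $\phi(G)={\rm PSL}(2,\mathbb F_q)$.

It remains to see that $R$ maps to $\mathbb F_q$ for infinitely many primes $q$. By the Nullstellensatz, the quotient of $R\otimes\mathbb Q$ by a maximal ideal is a number field. Write it as $\mathbb Q(\theta)$ with $\theta$ an algebraic integer. Being finitely generated, $R$ maps into $\mathbb Z[\theta,1/n]$ for some integer $n\ge1$. The minimal polynomial of $\theta$, like every non-constant integer polynomial, has a root modulo infinitely many primes $q$. When $q\nmid n$, sending $\theta$ to such a root defines a homomorphism $\mathbb Z[\theta,1/n]\to\mathbb F_q$. $\square$

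*Proof of Theorem 2.1.* Let $\nu\in{\rm PSL}(2,\mathbb C)$ be a rotation with $\nu^p=\mu$. Apply Proposition 2.3 to $G^+=\langle G,\nu\rangle$, obtaining homomorphisms $\phi_0,\dots,\phi_6$ for distinct primes $q_0,\dots,q_6\ge5$. Then
$$\Phi=(\phi_0,\dots,\phi_6)\colon G\to\prod_{j=0}^6{\rm PSL}(2,\mathbb F_{q_j})$$
is surjective, by an observation going back to Hall [5]. Indeed, the seven factors are pairwise non-isomorphic simple quotients of $\Phi(G)$. They are therefore all composition factors of $\Phi(G)$, and so $|\Phi(G)|$ is at least the product of their orders.

Each $\phi_j(\mu)$ has order $p$, and hence each $\phi_j(\nu)$ has order $p^2$. Set
$$A=\langle\phi_0(\mu)\rangle\times\langle\phi_1(\nu)\rangle\times\dots\times\langle\phi_6(\nu)\rangle\;\cong\;\mathbb Z/p\times(\mathbb Z/p^2)^6,$$
and let $H=\Phi^{-1}(A)$. Then $\Phi(H)=A$, and $\mu\in H$ because $\mu=\nu^p$. The subgroup $K=H\cap\ker\phi_0$ satisfies (ii).

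By (ii), every torsion element $h\in H$ satisfies $h^p=1$. Its image in $(\mathbb Z/p^2)^6$ is therefore a multiple of $p$. So the composite surjection $H\to(\mathbb Z/p^2)^6\to(\mathbb Z/p)^6$ kills $h$, which proves (iii). $\square$

## 3. Covering spaces to which a knot lifts

The tower itself is supplied by a statement about manifolds.

**Theorem 3.1.** *Let $W$ be a compact connected orientable 3-manifold whose boundary components, if any, are tori, and suppose that $d_p(W)\ge6$. Let $C$ be a knot in $W$. Then there is a tower $\dots\to W_2\to W_1=W$ in which $W_i\to W$ is a regular cover of degree $p^{i-1}$, and the inverse image of $C$ in $W_i$ has $p^{i-1}$ components.*

Here is the case of the Golod–Shafarevich theorem that we require (compare [4], [13]).

**Proposition 3.2.** *Suppose that a group $\Gamma$ has a presentation with $g$ generators and $g+1$ relations, and that $d_p(\Gamma)\ge5$. Then $d_p(N)>0$ for every finite index normal subgroup $N$ of $\Gamma$.*

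*Proof.* Suppose that $d_p(N)=0$. Let $\Lambda=\mathbb F_p[\Gamma/N]$, let $I$ be its augmentation ideal, and set $b_m=\dim\Lambda/I^m$. Thus $b_0=0$ and $b_1=1$.

The cover of the presentation 2-complex corresponding to $N$ has trivial first homology mod $p$. So its cellular chain complex gives an exact sequence of left $\Lambda$-modules
$$\Lambda^{g+1}\xrightarrow{\;D\;}\Lambda^g\longrightarrow I\longrightarrow0.$$
For $m\ge1$, tensoring with $\Lambda/I^m$ gives the exact sequence
$$(\Lambda/I^m)^{g+1}\xrightarrow{\;D_m\;}(\Lambda/I^m)^g\longrightarrow I/I^{m+1}\longrightarrow0.$$
Counting dimensions, we find that $\dim\ker D_m=b_m+b_{m+1}-1$.

The map $D_1\colon\mathbb F_p^{g+1}\to\mathbb F_p^g$ is the boundary map of the presentation complex itself. Its cokernel is $H_1(\Gamma;\mathbb F_p)$, so its kernel $V$ has dimension $d_p(\Gamma)+1\ge6$. Regard $V$ as a subspace of $\Lambda^{g+1}$, via $\mathbb F_p\subset\Lambda$. For $v\in V$, the coordinates of $D(v)$ lie in $I$. Hence, for $a\in I^{m-1}$, those of $D(av)=aD(v)$ lie in $I^m$. Thus $\ker D_m$ contains $(I^{m-1}/I^m)\otimes_{\mathbb F_p}V$, and so
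$$b_m+b_{m+1}-1\ \ge\ 6(b_m-b_{m-1}).$$
It follows that $b_{m+1}-2b_m>3(b_m-2b_{m-1})$. By induction, $b_{m+1}>2b_m$ for all $m$. This is impossible, since $b_m\le[\Gamma:N]$. $\square$

*Proof of Theorem 3.1.* For some $g$, the group $\pi_1(W)$ has a presentation with $g$ generators and $g$ relations. If $W$ is closed, this comes from a Heegaard splitting. Otherwise, $W$ retracts to a 2-dimensional spine of Euler characteristic zero, which gives $g-1$ relations, and we add a trivial one.

Let $\Gamma$ be the quotient of $\pi_1(W)$ obtained by killing the class of $C$. It has $g$ generators and $g+1$ relations, and $d_p(\Gamma)\ge5$.

We construct nested normal subgroups $\Gamma_i$ of $\Gamma$ with index $p^{i-1}$, starting from $\Gamma_1=\Gamma$. Given $\Gamma_i$, the finite vector space ${\rm Hom}(\Gamma_i,\mathbb F_p)$ is non-zero by Proposition 3.2. The $p$-group $\Gamma/\Gamma_i$ acts on it by conjugation, and so fixes some non-zero homomorphism. The kernel $\Gamma_{i+1}$ of this homomorphism has index $p$ in $\Gamma_i$ and is normal in $\Gamma$.

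Let $W_i\to W$ be the regular cover determined by $\pi_1(W)\to\Gamma/\Gamma_i$. As $C$ has trivial image in the covering group, it has $p^{i-1}$ disjoint lifts. $\square$

## 4. Growth of homology

We now combine Theorems 2.1 and 3.1.

*Proof of Theorem 1.1.* Choose an element $\mu$ of order $p$ in the lattice $G=\pi_1(O)$. Let $H$ and $K$ be given by Theorem 2.1, and let $O_1\to O$ be the cover corresponding to $H$. Every non-trivial finite subgroup of $H$ has order $p$, and $\mu\in H$. So the singular locus of $O_1$ is a non-empty properly embedded 1-manifold in the underlying 3-manifold $|O_1|$, and all its components have order $p$.

Each boundary component of $O_1$ is a closed orientable Euclidean 2-orbifold. It is therefore a torus without cone points, or a sphere with three or four cone points. Cap off each sphere with a ball, and join its cone points radially to the centre. This turns $|O_1|$ into a 3-manifold $W$ whose boundary components are tori, and turns the singular locus into a finite graph $\Sigma$ in the interior of $W$. Every vertex of $\Sigma$ has valence at least two, so $\Sigma$ contains a simple closed curve $C$. (For closed $O$, we just have $W=|O_1|$, and $C$ is any singular component.)

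The space $W-\Sigma$ deformation retracts onto the non-singular part of $O_1$. So $H$ is obtained from $\pi_1(W-\Sigma)$ by killing the $p^{\rm th}$ powers of the meridians. Killing the meridians themselves gives $\pi_1(W)$. They have finite order in $H$, so the surjection in Theorem 2.1(iii) factors through $\pi_1(W)$. Hence $d_p(W)\ge6$.

Let $\{W_i\}$ be the tower that Theorem 3.1 provides for $W$ and $C$. Let $\Sigma_i$ and $C_i$ be the inverse images of $\Sigma$ and $C$ in $W_i$. Pulling back the orbifold structure to the inverse image of $|O_1|$ gives a regular cover $O_i\to O_1$ of degree $p^{i-1}$, with non-empty singular locus. Its fundamental group $H_i$ is the inverse image of $\pi_1(W_i)$ under $H\to\pi_1(W)$. We claim that
$$d_p(H_i)\;=\;d_p(W_i-\Sigma_i)\;\ge\;d_p(W_i-C_i)\;\ge\;p^{i-1}.\tag{1}$$

The equality holds because $H_i$ is obtained from $\pi_1(W_i-\Sigma_i)$ by killing $p^{\rm th}$ powers. The first inequality holds because every loop in $W_i-C_i$ can be pushed off the graph $\Sigma_i$. For the second, let $X$ be the exterior of the link $C_i$ in $W_i$, and consider the exact sequence
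$$H_2(X,\partial X;\mathbb F_p)\to H_1(\partial X;\mathbb F_p)\to H_1(X;\mathbb F_p).$$
By Poincaré duality, both outer terms have dimension $d_p(X)=d_p(W_i-C_i)$. The middle term has dimension at least $2p^{i-1}$, since $\partial X$ has a torus for each component of $C_i$. This proves (1).

As $[G:H_i]=p^{i-1}[G:H]$, the tower $\{O_i\}$ satisfies (i)–(iv).

Finally, let $M_i\to O$ be the cover corresponding to $K_i=K\cap H_i$. It is a manifold, because $K$ is torsion-free. The group $H_i$ has torsion, so it is not contained in $K$, and hence $KH_i=H$. Therefore $[H_i:K_i]=p$, and $K_i$ is a normal subgroup of $K_1=K$ with index $p^{i-1}$. This gives (i)–(iii) for $\{M_i\}$.

The image of $K_i$ in $H_1(H_i;\mathbb F_p)$ has index at most $p$, so (1) gives $d_p(K_i)\ge p^{i-1}-1$. Also $d_p(K_i)\ge1$, since $K_i/K_{i+1}\cong\mathbb Z/p$. Adding these inequalities, we get $2d_p(K_i)\ge p^{i-1}$. Hence, for every $i$,
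$$\frac{d_p(K_i)}{[G:K_i]}\ \ge\ \frac1{2[G:K]},$$
which is (iv) for $\{M_i\}$. $\square$

## References

1. I. Agol, *The virtual Haken conjecture* (with an appendix by I. Agol, D. Groves and J. Manning), Doc. Math. 18 (2013) 1045–1087.
2. D. Cooper, C. Hodgson, S. Kerckhoff, *Three-dimensional Orbifolds and Cone-Manifolds*, MSJ Memoirs 5 (2000).
3. D. Cooper, D. Long, A. Reid, *Essential closed surfaces in bounded 3-manifolds*, J. Amer. Math. Soc. 10 (1997) 553–563.
4. E. Golod, I. Shafarevich, *On the class field tower*, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964) 261–272.
5. P. Hall, *The Eulerian functions of a group*, Quart. J. Math. 7 (1936) 134–151.
6. B. Huppert, *Endliche Gruppen I*, Springer (1967).
7. M. Lackenby, *Covering spaces of 3-orbifolds*, Duke Math. J. 136 (2007) 181–203; arXiv:math/0508033.
8. M. Lackenby, *Surface subgroups of Kleinian groups with torsion*, Invent. Math. 179 (2010) 175–190; arXiv:0804.1309.
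9. M. Lackenby, D. Long, A. Reid, *Covering spaces of arithmetic 3-orbifolds*, Int. Math. Res. Not. (2008); arXiv:math/0601677.
10. D. Long, A. Reid, *Simple quotients of hyperbolic 3-manifold groups*, Proc. Amer. Math. Soc. 126 (1998) 877–880.
11. A. Lubotzky, *Group presentation, $p$-adic analytic groups and lattices in ${\rm SL}_2(\mathbb C)$*, Ann. Math. 118 (1983) 115–130.
12. C. Maclachlan, A. Reid, *The Arithmetic of Hyperbolic 3-Manifolds*, Graduate Texts in Mathematics 219, Springer (2003).
13. P. Roquette, *On class field towers*, in Algebraic Number Theory (J. Cassels and A. Fröhlich, eds.), Academic Press (1967) 231–249.
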